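\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\kmin}{k_{\min}}
\newcommand{\ksh}{k_{\mathrm{sh}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\title{Generic Global Rigidity in $\ell_p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework in $\ell_p^d$ is \emph{globally rigid} if its edge lengths,
measured in the $\ell_p$ norm, determine it up to an isometry. Does the
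global rigidity of a generic framework depend only on its graph? For even
$p\ge4$, Sugiyama and Tanigawa proved that it does when $d=2$. We prove it in
every dimension: a generic framework on the vertex set $V$ is globally rigid
if and only if it has a stress matrix of rank $\abs V-2$, the largest
possible. The proof carries the degree argument of Gortler, Healy and Thurston
from linear stress kernels to the non-linear critical sets that replace them.

The condition can be tested in randomized polynomial time. For even $p>16^d$
we also prove the spanning tree characterization of rigidity conjectured by
Dewar, Kitson and Nixon, and show that every $2$-connected,
$2d$-edge-connected graph is generically globally rigid. The constant $2d$ is
best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a generic framework in $\ell_p^d$ is globally
rigid, for every even $p\ge4$ and every dimension $d$. The answer is a rank
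condition on a weighted Laplacian. The condition involves only the graph, $p$
and $d$, so global rigidity in these spaces is a generic property.

In Euclidean space the corresponding fact is the theorem of Gortler, Healy and
Thurston~\cite{GHT}. It is the reason one can speak of globally rigid
\emph{graphs}, and can certify all generic frameworks of a graph by examining
a single one. Such a theorem is not automatic: the number of real frameworks
with prescribed edge lengths usually changes from one open set of lengths to
another. Its extension to $\ell_p$ spaces was posed as an open problem by
Sugiyama and Tanigawa~\cite{ST}, who solved it in the plane for even $p$.

\subsection{Definitions and results}

Throughout, $p\ge4$ is an even integer, $d\ge1$, and $\Gamma=(V,E)$ is a simple
graph with at least three vertices. We put $n=\abs V-1$.

\begin{definition}
Let $W\cong\RR^n$ be the space of real functions on $V$ modulo constants. We
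take as coordinates the values of the representative that vanishes at a fixed
vertex. Orient the edges arbitrarily, and for $a\in W$ and $e=uw$ write
$a(e)=a(u)-a(w)$. A \emph{framework}, taken up to translation, is a point
$\rho=(\rho_1,\dots,\rho_d)$ of $W^d$. Its \emph{edge vectors} are
$\rho(e)=(\rho_1(e),\dots,\rho_d(e))$. The $p$-th powers of its edge lengths
are the coordinates of
\[
 \Phi(\rho)=g(\rho_1)+\dots+g(\rho_d)\in\RR^E,
 \qquad\text{where}\quad g(a)=\bigl(a(e)^p\bigr)_{e\in E}.
\]
A framework is \emph{generic} if its $dn$ coordinates are algebraically
independent over $\QQ$.
\end{definition}

The linear isometries of $\ell_p^d$ form the finite group $B_d$ of signed
permutations of the coordinates. It acts on $W^d$ and preserves $\Phi$.

\begin{definition}
A framework $\rho$ is \emph{globally rigid} if
$\Phi^{-1}(\Phi(\rho))=B_d\,\rho$. It is \emph{infinitesimally rigid} if
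$d\Phi_\rho$ is injective, and \emph{regular} if $d\Phi_\rho$ has the largest
rank that occurs on $W^d$. The graph $\Gamma$ is \emph{rigid} if its generic
frameworks are infinitesimally rigid.
\end{definition}

\begin{definition}
A \emph{stress} of $\rho$ is a vector $\omega\in\RR^E$ orthogonal to the image
of $d\Phi_\rho$. The stresses form a vector space $S(\rho)$. For $1\le i\le d$,
the $i$-th \emph{stress matrix} is the symmetric form on $W$ given by
\[
 \Omega_i(\rho,\omega)(a,b)=\sum_{e\in E}\omega_e\,\rho_i(e)^{p-2}\,a(e)\,b(e).
\]
As a $V\times V$ matrix it is the Laplacian with edge weights
$\omega_e\rho_i(e)^{p-2}$. The $i$-th \emph{shared stress kernel} is
$K_i(\rho)=\bigcap_{\omega\in S(\rho)}\ker\Omega_i(\rho,\omega)\subset W$.
We set
\[
 \kmin=\min\,\dim\ker\Omega_1(\rho,\omega),\qquad \ksh=\min\,\dim K_1(\rho),
\]
where $\rho$ runs over the regular frameworks and $\omega$ over $S(\rho)$.
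\end{definition}

A vector $\omega$ is a stress exactly when
$\rho_i\in\ker\Omega_i(\rho,\omega)$ for all $i$. Both minima are attained at
every generic framework (Lemma~\ref{lem:generic}). Thus
$1\le\ksh\le\kmin$, and $\kmin=1$ says that a generic framework has a stress
matrix of rank $\abs V-2$.

A maximal rank stress condition of this kind was shown to be sufficient
in~\cite{ST}. We will use it in the following form.

\begin{theorem}\label{thm:sufficient}
If $\ksh=1$, then every generic framework of $\Gamma$ in $\ell_p^d$ is globally
rigid.
\end{theorem}

The main theorem of this paper is the necessity of the condition.

\begin{theorem}\label{thm:main}
If $\kmin\ge2$, then no generic framework of $\Gamma$ in $\ell_p^d$ is globally
rigid.
\end{theorem}

\begin{corollary}\label{cor:generic}
The following are equivalent.
\begin{enumerate}
\item Some generic framework of $\Gamma$ in $\ell_p^d$ is globally rigid.
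\item $\kmin=1$.
\item $\ksh=1$.
\item Every generic framework of $\Gamma$ in $\ell_p^d$ is globally rigid.
\item Some framework of $\Gamma$ in $\ell_p^d$ is both infinitesimally rigid
and globally rigid.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) follow
from the two theorems and $\ksh\le\kmin$. Lemma~\ref{lem:proper} gives
(4)$\Rightarrow$(5).

Suppose that $\rho$ is as in (5) and that (1) fails. Take generic frameworks
$\rho^s\to\rho$, and frameworks $\sigma^s\notin B_d\,\rho^s$ with
$\Phi(\sigma^s)=\Phi(\rho^s)$. The map $\Phi$ is proper by
Lemma~\ref{lem:proper}, so a subsequence of $\sigma^s$ converges to a point of
$B_d\,\rho$. After applying an element of $B_d$, the limit is $\rho$. But
$\Phi$ is injective near $\rho$, so $\sigma^s=\rho^s$ for large $s$ in the
subsequence. This is a contradiction.
\end{proof}

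We call $\Gamma$ \emph{generically globally rigid in $\ell_p^d$} when these
conditions hold.

\begin{theorem}\label{thm:RP}
Generic global rigidity in $\ell_p^d$ can be decided by a randomized algorithm
with one-sided error, in time polynomial in $\abs V$, $d$ and $p$.
\end{theorem}

For each $d$ and all but finitely many even $p$, we also obtain combinatorial
conditions.

\begin{theorem}\label{thm:trees}
Let $p>16^d$. Then $\Gamma$ is rigid in $\ell_p^d$ if and only if it contains
$d$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}\label{thm:connectivity}
Let $p>16^d$. If $\Gamma$ is $2$-connected and $2d$-edge-connected, then it is
generically globally rigid in $\ell_p^d$.
\end{theorem}

Neither connectivity hypothesis can be lowered when $d\ge2$; see
Section~\ref{sec:examples}. We do not treat exponents other than even
integers. Nor do we give a purely combinatorial characterization of generic
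global rigidity for $d\ge3$.

\subsection{Relationship to previous work}

In Euclidean space, Connelly~\cite{Con} proved that a stress matrix of maximal
rank implies generic global rigidity, and Gortler, Healy and
Thurston~\cite{GHT} proved the converse. Their idea is to restrict the length
map to the frameworks that share one generic stress. The image lies in a linear
space of the same dimension, and the restricted map has even degree. We use
this idea for Theorem~\ref{thm:main}. The implication (5)$\Rightarrow$(1) above
follows a Euclidean argument of Connelly and Whiteley~\cite{CW}. See
\cite{CJJT} for a survey of the Euclidean theory.

Rigidity in $\ell_p$ spaces was studied by Kitson and Power~\cite{KP}, who
characterized it in the plane. Dewar, Kitson and Nixon~\cite{DKN} conjectured
the statement of Theorem~\ref{thm:trees} for all $p\in(1,\infty)$ with $p\ne2$,
and verified it for several classes of graphs. Dewar, Hewetson and
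Nixon~\cite{DHN} characterized the graphs that have an open set of globally
rigid frameworks in a non-Euclidean analytic normed plane. These are the
$2$-connected graphs that retain two edge-disjoint spanning trees after the
deletion of any edge. They also proved the analogous necessary conditions in
higher dimensions.

The closest earlier work is that of Sugiyama and Tanigawa~\cite{ST}. They
related global rigidity in $\ell_p^d$ to the identifiability of secant
varieties, extended Connelly's theory to this setting, and proved that global
rigidity is a generic property for $d=2$ and even $p$. As far as we know, the
question was open for every $d\ge3$ and every even $p\ge4$.

The linear spaces that we use are familiar in the study of secant
varieties~\cite{CC}. There, a tangential criterion is known to be sufficient
for identifiability~\cite{CO}, and our proof of Theorem~\ref{thm:sufficient} is
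modelled on that result and on~\cite{Con}. Such criteria are not necessary in
general. Necessity holds here because lengths are non-negative; see
Section~\ref{sec:positivity}.

\subsection{Structure of the paper}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:examples} illustrates it. Theorem~\ref{thm:sufficient} is
proved in Section~\ref{sec:shared} and Theorem~\ref{thm:RP} in
Section~\ref{sec:complexity}. Section~\ref{sec:large} proves
Theorems~\ref{thm:trees} and~\ref{thm:connectivity}.

\section{Proof of the main theorem}\label{sec:main}

A vector $\omega\in\RR^E$ defines an \emph{energy}
\[
 P_\omega(a)=\langle\omega,g(a)\rangle=\sum_e\omega_e\,a(e)^p
\]
on $W$. It is a stress of $\rho$ exactly when each $\rho_i$ is a critical point
of $P_\omega$. The Hessian of $P_\omega$ at $\rho_i$ is
$p(p-1)\Omega_i(\rho,\omega)$.

For $p=2$ the critical set is a linear space, and this is what makes the domain
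of the map in~\cite{GHT} easy to describe. For $p\ge4$ it is cut out by
equations of degree $p-1$. It may be singular, and the $\rho_i$ may lie on
different components. We select a component $Y_i$ through each $\rho_i$, and
show that $\Phi$ sends the product $Z$ of their real loci into a linear space
$L$ of the same dimension. A finite group $H$ acts on $Z$, freely outside
codimension $\kmin$.

We make no attempt to control the singularities of $Z$. Instead we restrict
$\Phi$ to the part of $Z$ above a line in $L$. This is a real algebraic curve,
and such a curve has no endpoints. The number of $H$-orbits in a fiber
therefore has constant parity along the line, and it is zero where some
coordinate is negative.

\subsection{Preliminaries}

We use the following facts from real algebraic geometry; see \cite[Sections
2.8, 9.3 and 9.5]{BCR}.
\begin{itemize}
\item[(R1)] The real points of a complex variety of dimension $k$ have
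dimension at most $k$. Semi-algebraic maps do not increase dimension. If such a
map is defined on a set of dimension at most $k$, then the points with an
infinite fiber form a semi-algebraic set of dimension at most $k-1$.
\item[(R2)] A continuous semi-algebraic map to a line, with finite fibers, is a
trivial covering over each interval in the complement of some finite set.
\item[(R3)] At each of its points, a real algebraic set of dimension at most
one has an even number of half-branches.
\end{itemize}

Let $U\subset W^d$ be the set of regular frameworks. It is Zariski open and
contains every generic framework. The set
\[
 I=\{(\sigma,\eta):\sigma\in U,\ \eta\in S(\sigma)\}
\]
is a vector bundle over $U$.

\begin{lemma}\label{lem:generic}
For every $(\sigma,\eta)\in I$ and every $i$, we have
$\dim\ker\Omega_i(\sigma,\eta)\ge\kmin$ and $\dim K_i(\sigma)\ge\ksh$. If $\rho$
is generic, then $\dim K_i(\rho)=\ksh$ for all $i$, and there is an
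$\omega\in S(\rho)$ with $\dim\ker\Omega_i(\rho,\omega)=\kmin$ for all $i$.
\end{lemma}

\begin{proof}
Permuting the $d$ coordinates preserves regularity, genericity and stresses.
This gives the first statement.

Choose a minor $\Delta$ of $d\Phi$ of the largest size among those that are not
identically zero. Cramer's rule gives polynomial maps
$\omega^1,\dots,\omega^s$ with integer coefficients whose values are a basis of
$S(\rho)$ whenever $\Delta(\rho)\ne0$. The two minima are attained on open
subsets of $I$ and of $U$, hence at points with $\Delta\neq0$. So the
polynomial matrix
\begin{equation}\label{eq:polymatrix}
 \Omega_1\Bigl(\rho,\ \sum\nolimits_j t_j\,\omega^j(\rho)\Bigr)
\end{equation}
has a minor of order $n-\kmin$ that is a non-zero polynomial in $(\rho,t)$ over
$\QQ$. It stays non-zero in $t$ when a generic $\rho$ is substituted. In the
same way, stacking the matrices $\Omega_1(\rho,\omega^j(\rho))$ gives a matrix
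of rank $n-\ksh$ at every generic $\rho$.

By symmetry the same holds for every index $i$. The $d$ resulting non-empty
Zariski open subsets of $S(\rho)$ have a common point.
\end{proof}

\begin{lemma}\label{lem:proper}
A generic globally rigid framework is infinitesimally rigid. If $\Gamma$ has an
infinitesimally rigid framework, then $\Gamma$ is connected and $\Phi$ is
proper.
\end{lemma}

\begin{proof}
Near a generic point $\Phi$ has constant rank. If $d\Phi$ is not injective
there, the fiber has positive dimension, whereas $B_d$ is finite.

If $\Gamma$ is disconnected, translating one component gives a kernel vector of
$d\Phi$ at every framework. If $\Gamma$ is connected, the sum of the
coordinates of $\Phi$ is a homogeneous polynomial that is positive on the unit
sphere of $W^d$. Hence $\Phi$ is proper.
\end{proof}

For the rest of this section we fix a generic framework $\rho$, which we may
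assume to be infinitesimally rigid. We write $k=\kmin$, and fix a stress
$\omega$ as in Lemma~\ref{lem:generic}. Let $C\subset W$ be the critical set of
$P_\omega$. Then $C^d$ is the set of frameworks that have $\omega$ as a stress.

\subsection{The range}

\begin{proposition}\label{prop:range}
Near $\rho$, the set $C^d$ is a submanifold of dimension $dk$. The map $\Phi$
sends a neighborhood of $\rho$ in $C^d$ diffeomorphically onto an open subset
of a linear subspace $L\subset\RR^E$ of dimension $dk$.
\end{proposition}

\begin{proof}
On $U$ the differential of $\Phi$ is injective. So the $dn$ equations
$d\Phi_\sigma^{T}\eta=0$ cut out $I$ transversally, and $\dim I=\abs E$.
Consider the projection $\pi:I\to\RR^E$, $\pi(\sigma,\eta)=\eta$. Linearizing
the equations with $\eta$ fixed gives
\[
 \ker d\pi_{(\sigma,\eta)}=\bigoplus_{i=1}^d\ker\Omega_i(\sigma,\eta).
\]
By Lemma~\ref{lem:generic}, the rank of $d\pi$ is at most $\abs E-dk$
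everywhere, with equality at $(\rho,\omega)$. It is therefore constant near
that point.

The fiber $\pi^{-1}(\omega)$ is $C^d\cap U$. By the constant rank theorem it is
a manifold of dimension $dk$ near $\rho$. Moreover, at all points of this fiber
near $\rho$, the image of $d\pi$ is one and the same subspace $\Theta$ of
codimension $dk$. Put $L=\Theta^\perp$.

Euler's identity shows that
$\langle\eta,\Phi(\sigma)\rangle=\frac1p\langle\eta,d\Phi_\sigma\sigma\rangle=0$
on $I$. Differentiate this along a tangent vector $(\dot\sigma,\dot\eta)$ of
$I$. Since $\langle\eta,d\Phi_\sigma\dot\sigma\rangle=0$, we get
$\langle\dot\eta,\Phi(\sigma)\rangle=0$. Hence $\Phi(\sigma)\in L$ for all
$\sigma\in C^d$ near $\rho$. Finally, $\Phi$ is an immersion near $\rho$ and the
two dimensions agree.
\end{proof}

\subsection{The domain}

Let $C_\CC\subset W\otimes\CC$ be the complex critical set of $P_\omega$.

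\begin{lemma}\label{lem:components}
Each $\rho_i$ lies on exactly one irreducible component $Y_i$ of $C_\CC$. This
component is a cone of dimension $k$. The real algebraic set
\[
 Z=(Y_1\times\dots\times Y_d)\cap W^d
\]
coincides with $C^d$ near $\rho$, and $\Phi(Z)\subset L$.
\end{lemma}

\begin{proof}
The Hessian of $P_\omega$ at $\rho_i$ has rank $n-k$. Choose $n-k$ partial
derivatives of $P_\omega$ whose differentials at $\rho_i$ are independent. Near
$\rho_i$ they cut out a complex manifold $N_i\supset C_\CC$ of dimension $k$,
whose real points form a real manifold $N_i(\RR)$ of dimension $k$.

Near $\rho$, the $dk$-dimensional manifold $C^d$ lies in the $dk$-dimensional
manifold $\prod_iN_i(\RR)$, so the two coincide there. The remaining partial
derivatives therefore vanish on $N_i(\RR)$ near $\rho_i$. By the identity
theorem they vanish on $N_i$ near $\rho_i$. Thus $C_\CC=N_i$ near $\rho_i$,
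which gives the uniqueness and the dimension of $Y_i$. Every component of the
cone $C_\CC$ is a cone.

Let $\lambda$ be a linear form that vanishes on $L$. By
Proposition~\ref{prop:range}, $\lambda\circ\Phi$ vanishes on $\prod_iN_i(\RR)$
near $\rho$, and hence on $\prod_iN_i$ near $\rho$. So it vanishes on the
irreducible variety $\prod_iY_i$.
\end{proof}

Let $H\subset B_d$ be the subgroup that preserves $\prod_iY_i$. It acts on $Z$.

\begin{lemma}\label{lem:domain}
Suppose that $k\ge2$.
\begin{enumerate}
\item If $h\in B_d$ and $h\rho\in Z$, then $h\in H$.
\item The points of $Z$ with a non-trivial stabilizer in $H$ form a set of
dimension at most $dk-2$.
\item The points of $L$ with infinitely many preimages in $Z$ form a set of
dimension at most $dk-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $(h\rho)_i=\pm\rho_{\tau(i)}$ for a permutation $\tau$. Since $Y_i$ is
a cone, $\rho_{\tau(i)}\in Y_i$. The uniqueness in Lemma~\ref{lem:components}
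gives $Y_{\tau(i)}=Y_i$ for all $i$, so $h\in H$.

(2) A point $\sigma$ fixed by a non-trivial signed permutation has $\sigma_i=0$
for some $i$, or $\sigma_i=\pm\sigma_j$ for some $i\ne j$. In either case it is
determined, up to a sign, by $d-1$ of its components. Such points have
dimension at most $(d-1)k\le dk-2$.

(3) Let $Z'\subset Z$ be the set where $d\Phi$ is not injective on $W^d$. It
lies in a proper subvariety of $\prod_iY_i$, since $\rho\notin Z'$. So
$\dim Z'\le dk-1$. A point of $Z\setminus Z'$ is isolated in its fiber, and a
fiber has only finitely many isolated points. An infinite fiber therefore meets
$Z'$ in an infinite set, and (R1) applies.
\end{proof}

\subsection{The map}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $k\ge2$ and that the generic framework $\rho$ is globally rigid.
By Lemma~\ref{lem:proper}, the constructions above apply and $\Phi$ is proper.
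Put $y_0=\Phi(\rho)$. By Lemma~\ref{lem:domain}(1), the fiber of
$\Phi:Z\to L$ over $y_0$ is the orbit $H\rho$. It has $\abs H$ points, because
$\rho$ is generic.

Call $y\in L$ \emph{bad} if its fiber in $Z$ is infinite or contains a point
with a non-trivial stabilizer. By Lemma~\ref{lem:domain}, the bad points form a
semi-algebraic set of dimension at most $dk-2$. The point $y_0$ is not bad. So
the lines that join $y_0$ to a bad point cover a set of dimension at most
$dk-1$. Choose $y_1\in L$ outside this set, and so close to $-y_0$ that it has a
negative coordinate. Then none of the points
\[
 y_s=(1-s)y_0+sy_1,\qquad s\in\RR,
\]
is bad.

Let $A$ be the part of $Z$ above this line. It is a real algebraic set with
finite fibers over the line, so its dimension is at most one. The group $H$
acts freely on it. Let $\nu(s)$ be the number of $H$-orbits in the fiber over
$y_s$. By (R2), $\nu$ is locally constant outside a finite set.

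Let $\nu(s-)$ and $\nu(s+)$ be the one-sided limits at any $s$. Just to the left
of $s$, the set $A$ consists of $\abs H\,\nu(s-)$ arcs, and just to the right it
consists of $\abs H\,\nu(s+)$ arcs. By properness, each arc converges to a point
above $y_s$. Since the fibers are finite, these arcs are exactly the
half-branches of $A$ at the points above $y_s$. Writing $b(z)$ for the number of
half-branches at $z$, we obtain
\[
 \abs H\,\bigl(\nu(s-)+\nu(s+)\bigr)=\sum_{z\in A,\ \Phi(z)=y_s}b(z).
\]
Each $b(z)$ is even by (R3). It is constant on $H$-orbits, and every orbit has
$\abs H$ points. So $\nu(s-)\equiv\nu(s+)\pmod2$. Hence $\nu$ has constant
parity outside a finite set.

At $\rho$, and so at each point of $H\rho$, the map $\Phi:Z\to L$ is a local
diffeomorphism. By properness, the fibers over points near $y_0$ lie near
$H\rho$. Thus $\nu(s)=1$ for $s$ near $0$. For $s$ near $1$ the point $y_s$ has a
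negative coordinate, so $\nu(s)=0$. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

Here $\rho$ is generic, and we use Corollary~\ref{cor:generic} freely. The
necessary conditions in Sections~\ref{sec:cut} and~\ref{sec:redundant} are
known~\cite{DHN}; we show how the stress kernel detects them.

\subsection{Generically globally rigid graphs}

If $k=1$, then $Y_i$ is the line through $\rho_i$ and $Z\cong\RR^d$. The map is
\[
 (c_1,\dots,c_d)\longmapsto\sum_ic_i^p\,g(\rho_i),
\]
and its image is a simplicial cone in $L$. The sign changes fix hyperplanes of
$Z$, so Lemma~\ref{lem:domain}(2) fails. The number of orbits in a fiber drops
from one to zero across the walls of the cone.

\subsection{Cut vertices}\label{sec:cut}

Suppose that $\Gamma$ is connected and has a cut vertex, and let $E^+$ be the set
of edges on one side of it. For each $a\in W$ there is an $a^+\in W$ with
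$a^+(e)=a(e)$ for $e\in E^+$ and $a^+(e)=0$ otherwise. For every stress and
every $b\in W$,
\begin{equation}\label{eq:split}
 \Omega_i(\rho_i^+,b)=\Omega_i(\rho_i,b^+)=0.
\end{equation}
Thus $K_i(\rho)$ contains the independent vectors $\rho_i$ and $\rho_i^+$, and
$\ksh\ge2$.

\subsection{Edges needed for rigidity}\label{sec:redundant}

Suppose that $\Gamma$ is rigid and $\Gamma-e$ is not. Then the image of
$d\Phi_\rho$ contains the coordinate vector of $e$, so all stresses vanish on
$e$. The two graphs have the same stress matrices, and $\ksh\ge2$ by
Lemma~\ref{lem:rigid} below, applied to $\Gamma-e$.

For instance, let $d\ge2$, and join a new vertex to $d$ vertices of a
generically globally rigid graph $\Gamma_0$. Then $k=2$. The component $Y_i$ is
the plane of functions that are proportional to $\rho_i$ on $\Gamma_0$ and
arbitrary at the new vertex. These $d$ planes are distinct, so the critical set
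is reducible and $H=\{\pm1\}^d$.

\subsection{Bipartite graphs}

For $d\ge2$, the graph $K_{2d-1,2d-1}$ is $(2d-1)$-connected. It has $(2d-1)^2$
edges, fewer than $dn=d(4d-3)$, so it is not rigid. Together with
Section~\ref{sec:cut}, this shows that the connectivity hypotheses of
Theorem~\ref{thm:connectivity} are sharp.

\subsection{The role of positivity}\label{sec:positivity}

Theorem~\ref{thm:main} and its proof remain valid for any homogeneous
polynomial map $g:\RR^n\to\RR^m$ of even degree, defined over $\QQ$, such that
some linear form is positive on $g(a)$ for all $a\ne0$. One defines $\Omega_i$
as the Hessian of $P_\omega$, and uses that linear form both for properness and
for the choice of $y_1$.

The conclusion fails for general homogeneous maps. Let $g$ send a binary linear
form to its cube, and let $d=2$. There are no non-zero stresses, so $\kmin=2$.
Yet a general sum of two cubes of binary linear forms determines its summands.

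\section{Shared stress kernels}\label{sec:shared}

This section proves Theorem~\ref{thm:sufficient}.

\begin{lemma}\label{lem:rigid}
If $\ksh=1$ and $\rho$ is generic, then $g(\rho_1),\dots,g(\rho_d)$ are linearly
independent and $\rho$ is infinitesimally rigid.
\end{lemma}

\begin{proof}
The polynomials $a(e)^p$ are linearly independent, since for $e=uw$ the monomial
$a(u)a(w)^{p-1}$ occurs in no other. So $g(W)$ spans $\RR^E$, and the $d$ vectors
$g(\rho_i)$ span a space of dimension $\min(d,\abs E)$. This space lies in the
image of $d\Phi_\rho$. Since $\ksh=1<n$, there is a non-zero stress, so the image
is a proper subspace of $\RR^E$. The $g(\rho_i)$ are therefore independent.

Let $a=(a_1,\dots,a_d)\in\ker d\Phi_\rho$. The rank of $d\Phi$ is locally
constant, so $a$ extends to a smooth field of kernel vectors. Differentiate the
identity $d\Phi(a)=0$ in an arbitrary direction $b\in W^d$, and pair it with a
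stress of $\rho$. The result is $\sum_i\Omega_i(a_i,b_i)=0$. Hence
$a_i\in K_i(\rho)=\RR\rho_i$, say $a_i=c_i\rho_i$. Then
$0=d\Phi_\rho(a)=p\sum_ic_i\,g(\rho_i)$, so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Let $\rho$ be generic, and let $\Phi(\sigma)=\Phi(\rho)$. By
Lemma~\ref{lem:rigid}, the coordinates of $\Phi(\rho)$ generate a field of
transcendence degree $dn$ over $\QQ$. This field lies in $\QQ(\sigma)$, so
$\sigma$ is generic too.

The Zariski closure of $\Phi(W^d)$ is irreducible, has dimension $dn$, and is
defined over $\QQ$. Its generic point $\Phi(\rho)$ is non-singular. The map
$\Phi$ is an immersion at both $\rho$ and $\sigma$, so near either point it
parametrizes a neighborhood of $\Phi(\rho)$ in this variety. As in~\cite{Con},
we obtain a local diffeomorphism $\varphi$ with $\varphi(\rho)=\sigma$ and
$\Phi\circ\varphi=\Phi$.

Let $\rho'$ be near $\rho$, and put $\sigma'=\varphi(\rho')$. Then
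$S(\rho')=S(\sigma')$. For each $\omega$ in this space, the function
$\langle\omega,\Phi\rangle$ is critical at $\rho'$ and at $\sigma'$, and
$d\varphi$ identifies its two Hessians. So $d\varphi$ identifies the common
kernels of these Hessians. By Lemma~\ref{lem:generic} and semicontinuity, the
common kernels are $\bigoplus_i\RR\rho_i'$ and $\bigoplus_j\RR\sigma'_j$.
Applying $d\Phi$, we find that the $g(\rho_i')$ and the $g(\sigma_j')$ are two
bases of the same space. Thus
\begin{equation}\label{eq:basis}
 g(\sigma_j')=\sum_ic_{ji}(\rho')\,g(\rho_i')
\end{equation}
for an invertible matrix $c$ that depends smoothly on $\rho'$.

Put $\Lambda=\spn\{g(\rho_1),\dots,g(\rho_d)\}$, $T_i=dg_{\rho_i}(W)$ and
$T_j'=dg_{\sigma_j}(W)$. The $T_i$ are independent subspaces of dimension $n$,
and $g(\rho_i)\in T_i$. Differentiating \eqref{eq:basis} with respect to
$\rho_i'$ shows that $T_i\subset T'_j+\Lambda$ whenever $c_{ji}(\rho)\ne0$. Since
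$0\ne g(\sigma_j)\in T_j'\cap\Lambda$, we have
\[
 \dim(T_j'+\Lambda)\le d+(n-1),\quad\text{while}\quad
 \dim(T_i+T_{i'}+\Lambda)=d+2(n-1)\quad\text{for } i\ne i'.
\]
So each row of $c(\rho)$ has exactly one non-zero entry. These entries lie in
different columns. They all equal $1$, because
$\sum_jg(\sigma_j)=\sum_ig(\rho_i)$. After permuting the coordinates of $\sigma$,
we have $g(\sigma_i)=g(\rho_i)$ for all $i$. That is,
$\sigma_i(e)=\pm\rho_i(e)$ for every edge $e$.

Fix $i$, and let $E^+$ be the set of edges with the sign $+$. The function
$\rho_i^+=(\rho_i+\sigma_i)/2$ has differences $\rho_i(e)$ on $E^+$ and $0$
elsewhere. The existence of such a function is a system of rational linear
conditions on $\rho_i$. Since $\rho_i$ is generic, every $a\in W$ has a
corresponding $a^+$. Now \eqref{eq:split} gives
$\rho_i^+\in K_i(\rho)=\RR\rho_i$. No $\rho_i(e)$ vanishes, so $E^+$ is empty or
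all of $E$. As $\Gamma$ is connected, $\sigma_i=\pm\rho_i$. Therefore
$\sigma\in B_d\,\rho$.
\end{proof}

\section{Complexity of the test}\label{sec:complexity}

The test follows its Euclidean counterpart in~\cite{GHT}.

\begin{algorithm}\label{alg}
Put $N=6pdn^2$. Choose the coordinates of $\rho$ independently and uniformly
from $\{1,\dots,N\}$. If $d\Phi_\rho$ is not injective, answer ``no''.
Otherwise compute a basis of $S(\rho)$, and let $\omega$ be a combination of it
with independent uniform coefficients in $\{1,\dots,N\}$. Answer ``yes'' if
$\rank\Omega_1(\rho,\omega)=n-1$, and ``no'' otherwise.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:RP}]
The algorithm performs exact linear algebra on rational matrices of polynomial
bit size. If it answers ``yes'', then $\rho$ is regular and $\kmin=1$, so the
answer is correct by Corollary~\ref{cor:generic}.

Suppose that $\Gamma$ is generically globally rigid. In the proof of
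Lemma~\ref{lem:generic}, the polynomial $\Delta$ and the entries of the
$\omega^j$ have degree at most $(p-1)dn$. Some minor of order $n-1$ of
\eqref{eq:polymatrix} is non-zero. Take a non-zero coefficient of this minor,
viewed as a polynomial in $t$, and multiply it by $\Delta$. The product is a
non-zero polynomial in $\rho$ of degree at most $2pdn^2$.

If this product does not vanish at $\rho$, then $d\Phi_\rho$ is injective and the
chosen minor of $\Omega_1(\rho,\cdot)$ is a non-zero polynomial of degree $n-1$
on $S(\rho)$. By the Schwartz--Zippel lemma~\cite{Sch}, applied twice, the
probability of answering ``no'' is at most $(2pdn^2+n)/N\le1/2$.
\end{proof}

\section{Large exponents}\label{sec:large}

In this section $p>16^d$, so that $p-2\ge4^{2d}$. The bound does not depend on
the graph because we only ever move one vertex, or one set of vertices, that is
met by at most $2d$ of the edges under consideration.

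\subsection{Independence of powers}

The following is a Wronskian estimate in the manner of Newman and
Slater~\cite{NS}.

\begin{lemma}\label{lem:wronskian}
Let $c_1,\dots,c_D$ be distinct elements of a field of characteristic zero, and
let $m\ge4^D$. Then the $2^D$ polynomials $\prod_{w\in A}(t+c_w)^m$, for
$A\subset\{1,\dots,D\}$, are linearly independent over that field.
\end{lemma}

\begin{proof}
Take a minimal dependent family, indexed by $A_1,\dots,A_r$, where
$2\le r\le2^D$. After dividing by common factors we may assume that
$\bigcap_jA_j=\emptyset$. The Wronskians of any $r-1$ of these polynomials are
non-zero, and agree up to constant factors. Let $\delta$ be their degree. Put
$\mu=\max_j\abs{A_j}\ge1$ and $\Sigma=\sum_j\abs{A_j}\le r\mu$.

Omitting a polynomial of largest degree gives $\delta\le m(\Sigma-\mu)$. For each
$w$, omit instead a polynomial whose set does not contain $w$. The Wronskian
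then vanishes at $-c_w$ to order at least $(m-r+2)\,\#\{j:w\in A_j\}$. Summing
over $w$ gives $\delta\ge(m-r+2)\Sigma$. Hence $m\mu\le(r-2)\Sigma$, and so
$m\le r(r-2)<4^D$. This is a contradiction.
\end{proof}

For a partition $\mathcal P$ of $V$, let $\Gamma/\mathcal P$ be the multigraph
obtained by identifying the vertices in each part and deleting loops.

\begin{proposition}\label{prop:bodies}
Suppose that $\Gamma/\mathcal P$ contains $d$ edge-disjoint spanning trees, and
let $\rho$ be generic. If $a_1,\dots,a_d:V\to\RR$ are constant on each part and
\begin{equation}\label{eq:flex}
 \sum_i\rho_i(e)^{p-1}a_i(e)=0\qquad\text{for all } e\in E,
\end{equation}
then each $a_i$ is constant.
\end{proposition}

\begin{proof}
Let $F$ be the union of the trees. We claim that for every $F'\subset F$ the
polynomials
\[
 f_A(x)=\prod_{e\in A}x(e)^{p-1},\qquad A\subset F',
\]
are linearly independent on $W$. We use induction on $\abs{F'}$.

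A non-empty $F'$ is a union of $d$ forests of $\Gamma/\mathcal P$. So some part
$Q$ is met by at least one and at most $2d-1$ of its edges. Orient these edges
out of $Q$, and substitute $x+t\mathbf 1_Q$ for $x$. Their factors become
$(t+x(e))^{p-1}$, and the other factors do not change. The linear forms $x(e)$
are distinct because $\Gamma$ is simple. By Lemma~\ref{lem:wronskian}, a linear
relation among the $f_A$ splits into one relation for each set of edges at $Q$.
Each of these involves only the remaining edges, and so is trivial by induction.
This proves the claim.

Now take the equations \eqref{eq:flex} for $e\in F$, and normalize each $a_i$ to
vanish on one fixed part. The system is square. Expand its determinant along the
$d$ blocks of columns. A square minor of the reduced incidence matrix is $\pm1$
for a spanning tree and $0$ otherwise, so the determinant is
\begin{equation}\label{eq:laplace}
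 \sum_{(F_1,\dots,F_d)}\pm\,f_{F_1}(\rho_1)\cdots f_{F_d}(\rho_d),
\end{equation}
summed over the ordered partitions of $F$ into spanning trees of
$\Gamma/\mathcal P$. The sum has at least one term, and by the claim its terms
are linearly independent polynomials. It is therefore non-zero at a generic
$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
For sufficiency, apply Proposition~\ref{prop:bodies} to the partition into single
vertices. Conversely, a non-zero minor of order $dn$ of $d\Phi_\rho$ has an
expansion of the form \eqref{eq:laplace}. Any one of its terms gives $d$
edge-disjoint spanning trees.
\end{proof}

\subsection{Edge-connected graphs}

We use the theorem of Tutte and Nash-Williams~\cite{Tut,NW}: a multigraph has $d$
edge-disjoint spanning trees if every partition of its vertices into $s$ classes
has at least $d(s-1)$ edges between classes. In particular, this holds for every
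$2d$-edge-connected multigraph. The next lemma is standard.

\begin{lemma}\label{lem:lowdegree}
A $2d$-edge-connected multigraph with at least two vertices has a vertex $Q$ of
degree at least $2d$ whose deletion leaves a multigraph with $d$ edge-disjoint
spanning trees.
\end{lemma}

\begin{proof}
Delete edges until the multigraph is minimally $2d$-edge-connected. Call a vertex
set \emph{tight} if exactly $2d$ edges leave it. Every edge leaves some tight
set. Let $X$ be a minimal tight set.

If $\abs X\ge2$, then $X$ contains both ends of some edge, since all degrees are
at least $2d$. This edge leaves a tight set $X'$. Replacing $X'$ by its
complement if necessary, we may assume that $X\cup X'$ omits a vertex.
Submodularity of the cut function then makes $X\cap X'$ a smaller tight set. So
$X$ is a single vertex $Q$, of degree $2d$.

Partition the other vertices into $s\ge2$ classes. At least $2d$ edges leave each
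class, and only $2d$ edges in all go to $Q$. So at least $(2ds-2d)/2=d(s-1)$
edges run between the classes.
\end{proof}

The idea of moving a vertex whose deletion preserves rigidity comes from the
Euclidean theory~\cite{JJS,Tan}. We apply it to a set of vertices, using
derivations.

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
Let $\rho$ be generic, and let $\Phi(\sigma)=\Phi(\rho)$. The graph is rigid by
Theorem~\ref{thm:trees}. As in Section~\ref{sec:shared}, $\sigma$ is generic. The
field $\FF=\QQ(\rho,\sigma)\subset\RR$ is algebraic over $\QQ(\Phi(\rho))$, and
hence over $\QQ(\rho)$.

Call an edge $e$ \emph{matched} if $\sigma(e)=h_e\,\rho(e)$ for some
$h_e\in B_d$. Let $\mathcal P$ be the partition of $V$ into the connected
components of the graph of matched edges. We first show that $\mathcal P$ has
only one part.

Suppose not, and apply Lemma~\ref{lem:lowdegree} to $\Gamma/\mathcal P$ to obtain
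a part $Q$. Let $E_Q$ be a set of $2d$ edges leaving $Q$, oriented out of $Q$.
For $1\le i\le d$, let $\partial_i$ be the derivation of $\QQ(\rho)$ that
translates $Q$ along the $i$-th axis:
\[
 \partial_i\rho_i=\mathbf 1_Q,\qquad \partial_i\rho_{i'}=0\quad(i'\ne i).
\]
It extends uniquely to $\FF$.

The derivation $\partial_i$ annihilates $\sigma(e)$ for every matched edge, so
each function $\partial_i\sigma_j$ is constant on the parts. It also annihilates
the common value $\sum_j\rho_j(e)^p=\sum_j\sigma_j(e)^p$ for every edge $e$
disjoint from $Q$. Apply Proposition~\ref{prop:bodies} to the generic framework
$\sigma$ on $V\setminus Q$. It shows that $\partial_i\sigma_j$ is constant there.
Thus $\partial_i\sigma_j=\alpha_{ji}\mathbf 1_Q$ modulo constants, for some
$\alpha_{ji}\in\FF$.

For $e\in E_Q$, apply $\partial_i$ to the equality of lengths, and then apply
$\partial_{i'}$ with $i'\ne i$. This gives
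\begin{align}
 \rho_i(e)^{p-1}&=\sum_j\alpha_{ji}\,\sigma_j(e)^{p-1},\label{eq:first}\\
 0&=\sum_j\Bigl((p-1)\,\alpha_{ji}\alpha_{ji'}\,\sigma_j(e)^{p-2}
   +(\partial_{i'}\alpha_{ji})\,\sigma_j(e)^{p-1}\Bigr).\label{eq:second}
\end{align}

We claim that the $2d$ vectors $(\sigma_j(e)^{p-2})_{e\in E_Q}$ and
$(\sigma_j(e)^{p-1})_{e\in E_Q}$ are linearly independent. Their determinant is
\[
 \sum\pm\prod_{j=1}^d\bigl(\sigma_j(e_j)\sigma_j(e_j')\bigr)^{p-2}
 \bigl(\sigma_j(e_j)-\sigma_j(e_j')\bigr),
\]
summed over the ordered partitions of $E_Q$ into pairs $\{e_j,e'_j\}$. Regard
this as a polynomial in $\sigma$, and substitute $\sigma_j+t_j\mathbf 1_Q$ for
$\sigma_j$. The differences $\sigma_j(e_j)-\sigma_j(e_j')$ are non-zero and do not
change. By Lemma~\ref{lem:wronskian} with $D=2d$, applied in each variable $t_j$,
the terms of the sum are linearly independent. So the polynomial is non-zero, and
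it does not vanish at the generic point $\sigma$. This proves the claim.

Equation \eqref{eq:second} now gives $\alpha_{ji}\alpha_{ji'}=0$ for $i\ne i'$.
By \eqref{eq:first}, no column of the matrix $(\alpha_{ji})$ is zero. So this
matrix has exactly one non-zero entry in each row and each column.

Let $\alpha_{ji}$ be such an entry. Since $p-1$ is odd and $\FF$ is real,
\eqref{eq:first} shows that $\rho_i(e)=\lambda\,\sigma_j(e)$ for all $e\in E_Q$,
where $\lambda\in\FF$ is the real root of $\lambda^{p-1}=\alpha_{ji}$. Applying
$\partial_i$ once more gives
\[
 1=\lambda\alpha_{ji}+(\partial_i\lambda)\,\sigma_j(e)\qquad(e\in E_Q).
\]
The numbers $\sigma_j(e)$ are distinct, so $\partial_i\lambda=0$ and
$\lambda^p=1$. Hence $\lambda=\pm1$, and the edges of $E_Q$ are matched. This
contradicts the definition of $\mathcal P$.

There is therefore a spanning tree $T$ of matched edges. Let $f\notin T$, and let
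$e_1,\dots,e_r$ be the path in $T$ between its ends, oriented consistently. Then
\[
 \Bigl\|\sum_sh_{e_s}\rho(e_s)\Bigr\|_p^p=\Bigl\|\sum_s\rho(e_s)\Bigr\|_p^p .
\]
The coordinates of the $\rho(e_s)$ are algebraically independent, so this is a
polynomial identity in them. Put $\rho(e_s)=\xi$ and $\rho(e_{s'})=-\xi$, and set
the others to zero. We get $h_{e_s}\xi=h_{e_{s'}}\xi$ for all $\xi\in\RR^d$. Thus
$h_e$ is constant along the path.

For each vertex $u$, the graph $\Gamma-u$ is connected, so the components of
$T-u$ are linked to one another by edges outside $T$. Hence $h_e$ is the same for
all edges of $T$ at $u$. It follows that $h_e$ is a single element $h$ on all of
$T$, and $\sigma=h\rho$.
\end{proof}

\end{document}
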